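# Globally convergent Petviashvili iterations for scalar and vector Hamiltonian equations with arbitrary form of nonlinearity

Claude

*Autonomous unpublished manuscript*

The generalized Petviashvili method of Lakoba and Yang has only an approximate, local convergence condition. We show that it is unstable at a family of cubic–quintic ground states, and we replace its amplitude factor by a dilation factor. In a homogeneous medium of dimension $d\ge2$, the resulting scheme needs no step size and no condition on the shape of the nonlinearity or the number of components. With an occasional test against splitting, it approaches solitary waves from every admissible initial guess, and such guesses exist exactly when a solitary wave exists. For analytic nonlinearities the whole sequence converges in $H^1(\mathbb R^d)$, geometrically if the limit is nondegenerate. A companion scheme has the same convergence properties for periodic potentials with focusing nonlinearities.

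**Keywords:** Petviashvili method, Solitary waves, Global convergence, Pohozaev identity.

**Mathematical subject codes:** 35Q55, 35J47, 65J15, 65N12.

## 1 Introduction

A solitary wave with a prescribed propagation constant is usually a saddle point of the action, so plain fixed-point iterations move away from it. For the equation $-Mu+u^p=0$, with $M$ positive definite, Petviashvili [2] removed the unstable mode by a scalar factor:
$$u_{n+1}=\left(\frac{\langle u_n,Mu_n\rangle}{\langle u_n,u_n^p\rangle}\right)^{p/(p-1)}M^{-1}u_n^p. \tag{1.1}$$
Pelinovsky and Stepanyants [3] established the local convergence conditions. Their analysis uses the identity $LU=(p-1)MU$, where $L$ is the linearization at the wave $U$.

Ablowitz and Musslimani [4] extended (1.1) to other nonlinearities. Lakoba and Yang [1] treated general scalar and vector Hamiltonian equations by assuming that the above identity holds approximately. Later analyses of Petviashvili-type methods [5] are local, as is the theory of squared-operator methods [6].

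The global results require more structure. For a power nonlinearity on a bounded domain, convergence along a subsequence was proved for (1.1) in [7] and for a normalized gradient flow in [8]. The latter work also obtains a local exponential rate. Chen, Liu, Xie and Yi [9] proved global convergence of descent on the Nehari manifold. They assume that the action has a single critical point, a nondegenerate maximum, on every ray. This fails for competing nonlinearities. Mountain-pass bisection [10] needs no condition on rays, but it computes many trajectories. Convergence of the iterates in [9, 10] also relies on Palais–Smale compactness, which fails on $\mathbb R^d$.

In existence theory, general nonlinearities are handled by dilations instead of rays [11, 12, 13]. This idea has been used numerically by Maia, Raom, Ruviaro and Sobral [14] and by Sato [15]. Theirs are the algorithms closest to our first scheme, and we know of no convergence theorem for them.

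Here we study
$$L_0u\equiv-Au+g(x,u)=0,\qquad g=\nabla_uG,\qquad u:\mathbb R^d\to\mathbb R^m. \tag{1.2}$$
The operator $A$ is given by $(Au)_i=-\nabla\cdot(D_i\nabla u_i)$, with constant, symmetric, positive definite matrices $D_i$. Propagation constants, potentials and linear couplings are included in $G$. We construct two iterations for (1.2) and prove that they converge globally on the whole space.

Section 2 shows where the method of [1] fails. Section 3 contains the main result, for arbitrary nonlinearities in homogeneous media. Section 4 treats periodic potentials, and Section 5 summarizes the results and their limits. The three Appendices complete the global convergence proofs. A reader who needs only the algorithms may turn to Sections 3.1 and 4.1.

## 2 Review of the generalized Petviashvili method and a case where it fails

We first fix the setting. Let $H=H^1(\mathbb R^d;\mathbb R^m)$, let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing, and let $g'=\nabla_u^2G$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. We assume throughout:

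- **(G1)** $G,g,g'$ are continuous and $\mathbb Z^d$-periodic in $x$. Also $G(x,0)=0$, $g(x,0)=0$, and $A-g'(x,0)$ is coercive on $H$.
- **(G2)** $g'\ge-c$ and $|g'|\le C(1+|u|^{p-1})$, where $c>0$, $p>1$ and $(d-2)p<d+2$.

Condition (G1) places the propagation constants in the semi-infinite gap. Condition (G2) restricts only large amplitudes; see Remark 3.2.

Put $N=c+A$ and equip $H$ with $(u,v)=\langle u,Nv\rangle$ and the corresponding norm $\|\cdot\|$. Define
$$T(u)=\tfrac12\langle u,Au\rangle,\qquad \Phi(u)=\int G(x,u)\,dx,\qquad E=T-\Phi .$$
The action $E$ is $C^2$ on $H$, and $E'=-L_0$ is Lipschitz on bounded sets. With $h(u)=g(x,u)+cu$, the plain fixed-point map and the residual are
$$Pu=N^{-1}h(u),\qquad r(u)=\|Pu-u\|=\langle L_0u,N^{-1}L_0u\rangle^{1/2}.$$

A *solitary wave* is a nonzero solution $U\in H$ of (1.2). Its linearization is $L=g'(x,U)-A$. By standard elliptic theory, $U$ is bounded and tends to zero at infinity. If $G$ does not depend on $x$, then $U$ decays exponentially, $x\cdot\nabla U\in H$, and the Pohozaev identity holds [12, 13]:
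$$(d-2)\,T(U)=d\,\Phi(U). \tag{2.1}$$

The scalar scheme of [1], with a positive definite preconditioner $\tilde N$ having form domain $H$, is
$$u_{n+1}=u_n+\Delta\tau\left(\tilde N^{-1}L_0u_n-\gamma\,\frac{\langle u_n,L_0u_n\rangle}{\langle u_n,\tilde Nu_n\rangle}\,u_n\right),\qquad \gamma=1+\frac1{\alpha\Delta\tau}, \tag{2.2}$$
where $\alpha=\langle U,LU\rangle/\langle U,\tilde NU\rangle$ is estimated from the iterates. On the assumption that $LU\approx\alpha\tilde NU$, it is argued in [1] that (2.2) converges for small $\Delta\tau$ when $\tilde N^{-1}L$ has only one positive eigenvalue. That assumption can fail badly.

**Proposition.** *Suppose that $\langle U,LU\rangle<0$ and that $\langle v,Lv\rangle>0$ for some $v$. Then, for every $\tilde N$ and every $\Delta\tau>0$, the linearization of (2.2) at $U$ has spectrum in $(1,\infty)$.*

*Proof.* Let $\Pi$ be the $\tilde N$-orthogonal projection onto $U$. The linearization is $I+\Delta\tau(I-\gamma\Pi)\tilde N^{-1}L$. Since $\alpha<0$, we have $\gamma<1$, so $Q=(I-\gamma\Pi)^{1/2}$ is positive and invertible. The linearization is therefore similar to $I+\Delta\tau\,Q\tilde N^{-1}LQ$. The second term is self-adjoint in the $\tilde N$ product, and its quadratic form is positive at $Q^{-1}v$. ∎

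Consider the cubic–quintic equation
$$\nabla^2u-\mu u+u^3-u^5=0,\qquad d\ge2,\quad 0<\mu<3/16. \tag{2.3}$$
It has a unique positive solitary wave $U$ up to translations, and $\ker L=\operatorname{span}\{\partial_jU\}$ [16, Theorem 2]. This wave minimizes $T$ under one constraint [12], so $L$ has at most one positive eigenvalue. It has exactly one, because the null function $\partial_1U$ changes sign.

Let $I_j=\int U^j$ and $\rho=I_6/I_4$. From (2.1) we get $\mu I_2\le I_4/2-I_6/3$. Together with $I_4^2\le I_2I_6$, this gives $\mu\le\rho/2-\rho^2/3$. The right side is at most $1/6$ for $\rho\le1/2$. Hence
$$\langle U,LU\rangle=2I_4(1-2\rho)<0\qquad\text{for }1/6<\mu<3/16 .$$
In this range (2.2) is unstable for every step size and every preconditioner. The hypothesis of [9] fails as well, since $U$ is a local minimum of $E$ along its own ray.

## 3 A globally convergent method for an arbitrary form of nonlinearity

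In this Section $G$ does not depend on $x$, and $d\ge2$. The number of components is arbitrary.

### 3.1 Derivation of the method

The identity behind (1.1) has an exact counterpart for every nonlinearity. Differentiating the equation for $U(\sigma x)$ at $\sigma=1$ gives
$$L(x\cdot\nabla U)=-2AU. \tag{3.1}$$
This suggests adjusting the width of the iterate, which amounts to multiplying $A$ by a number $s>0$.

To choose $s$, we bound $\Phi$ from below by a quadratic functional, as in the moving-balls method of constrained optimization [17]. By (G2),
$$\Phi_u(w)\equiv\Phi(u)+\langle g(u),w-u\rangle-\tfrac c2\|w-u\|_{L^2}^2\le\Phi(w). \tag{3.2}$$
The functional $sT(w)-\Phi_u(w)$ is minimized by $w_s=(c+sA)^{-1}h(u)$. Its minimum is
$$\ell(s)=B(u)-\tfrac12\langle h(u),w_s\rangle,\qquad B(u)=\int\Big(u\cdot g(u)-G(u)+\tfrac c2|u|^2\Big)dx .$$
Direct differentiation gives $\ell'=T(w_s)$ and $\ell''=-\langle Aw_s,(c+sA)^{-1}Aw_s\rangle$.

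We now impose the Pohozaev identity *on the lower bound*:
$$(d-2)\,s\,T(w_s)=d\,\Phi_u(w_s). \tag{3.3}$$
Equivalently, $\varphi(s)\equiv2s\ell'(s)-d\,\ell(s)=0$. In terms of the symbols $a_i=\mathbf k\cdot D_i\mathbf k$ and the unitary Fourier transform $\hat h$ of $h(u)$, this reads
$$\sum_{i=1}^m\int\left[\frac{s\,a_i}{(c+sa_i)^2}+\frac{d/2}{c+sa_i}\right]|\hat h_i|^2\,d\mathbf k=d\,B(u). \tag{3.4}$$

The integrand in (3.4) decreases in $s$, and $\varphi'=2s\ell''-(d-2)\ell'<0$ when $h(u)\ne0$. Also $\varphi(\infty)=-dB(u)$, while $\varphi(0+)$ is $d$ times the left side of
$$\int\Big(G(u)+\frac{|g(u)|^2}{2c}\Big)dx>0. \tag{3.5}$$
We call $u$ *admissible* if (3.5) holds; the value $+\infty$ is allowed.

The function $G(\xi)+c|\xi|^2/2$ is convex and has its minimum at $0$. Hence the integrand of $B$ is nonnegative and vanishes only where $h(u)=0$. For admissible $u$ we therefore have $h(u)\neq0$ and $B(u)>0$, and (3.4) has exactly one root $s(u)$.

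Every nonzero $u\in H$ with $\Phi(u)\ge0$ is admissible. Indeed, $|u|\in H^1$ takes small nonzero values on a set of positive measure, and there $g(u)\ne0$ by (G1).

The method is
$$\boxed{\;s_n=s(u_n),\qquad u_{n+1}=(c+s_nA)^{-1}\big(cu_n+g(u_n)\big).\;} \tag{3.6}$$
The approximation to the solitary wave is $U_n(x)=u_n(\sqrt{s_n}\,x)$.

Define the *level* of an admissible function by $J(u)=s^{-d/2}\ell(s)$ at $s=s(u)$. Write
$$J_n=J(u_n),\qquad r_n=r(U_n),\qquad W_n(x)=u_{n+1}(\sqrt{s_n}\,x)=PU_n(x).$$
Changing variables in (3.2) and (3.3) gives
$$J_n=E(U_n)-\tfrac12r_n^2=\tfrac2d\,T(W_n),\qquad \Phi(W_n)\ge\tfrac{d-2}d\,T(W_n). \tag{3.7}$$
In particular, $u_{n+1}$ is again admissible. Moreover, $U_{n+1}=W_n(\cdot/\sigma)$ for some $\sigma>0$, so
$$E(U_{n+1})=\sigma^{d-2}T(W_n)-\sigma^d\Phi(W_n)\le\Big(\sigma^{d-2}-\tfrac{d-2}d\sigma^d\Big)T(W_n)\le\tfrac2dT(W_n).$$
Combining this with (3.7), we obtain the key inequality
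$$J_{n+1}\le J_n-\tfrac12r_{n+1}^2. \tag{3.8}$$

On the whole space, the iterates could still break into receding humps. We prevent this as follows.

**Splitting test.** Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Fix also any infinite set of test steps, for example $n=2,4,8,\dots$. At a test step:

1. Choose $y\in\mathbb Z^d$ maximizing $\int_{y+[0,1]^d}|U_n|^2$.
2. For each power of two $R\le n$, form the pieces $\chi((x-y)/R)\,U_n$ and $[1-\chi((x-y)/R)]\,U_n$.
3. If some piece is admissible and has level at most $\frac23J_n$, replace $u_n$ by it. We call this a *restart*.

A wave $U$ is *nondegenerate* if $\ker L$ is the tangent space at $U$ to a $C^1$ manifold of solitary waves, possibly a single point. We call $U$ *regular* if it is nondegenerate, or if $G$ is analytic in $u$ near the closure of the range of $U$. When $G$ depends on $x$, analyticity means a bounded holomorphic extension to a neighborhood independent of $x$.

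**Theorem 1.** *Assume (G1) and (G2), with $d\ge2$ and $G$ independent of $x$. The following are equivalent: (1.2) has a solitary wave; $G(\xi)>0$ for some $\xi$; an admissible function exists. For every admissible $u_0$, the iteration (3.6) with the splitting test has these properties.*

*(a) The levels decrease to a limit $J_\infty\ge J_*$, where $J_*>0$ depends only on the equation and on $c$. There are at most $\log(J_0/J_*)/\log(3/2)$ restarts, and $\sum r_n^2<\infty$.*

*(b) The iterates $U_n$ at the test steps are precompact in $H$ up to translations. Every limit point is a solitary wave with action $J_\infty$.*

*(c) If one of these limit points is regular, then the whole sequence $U_n$, without translations, converges in $H$ to a solitary wave. If that wave is nondegenerate, the convergence is geometric.*

Parts (a)–(c) are proved in the Appendices. The equivalence, whose existence part is classical [12, 13], then follows. If $G(\xi)>0$, a wide plateau of height $\xi$ has $\Phi>0$ and is admissible. An admissible guess produces a wave by (b). Finally, a wave has $\Phi\ge0$ by (2.1), and $G<0$ for small $\xi\neq0$, so $G$ is positive somewhere.

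**Remark 3.1.** A step of (3.6) uses one evaluation of $g$ and $G$, and one forward and one inverse Fourier transform per component. Solving the monotone scalar equation (3.4) needs no further transforms, and no interpolation is needed between tests. With tests at $n=2^j$, the first $n$ steps require only $O(\log^2n)$ extra level evaluations.

**Remark 3.2.** Any $C^2$ function $G$ satisfies (G2) after it is replaced by $\eta G-(1-\eta)b|\xi|^2$. Here $\eta(|\xi|)$ is a smooth nonincreasing cutoff equal to $1$ for $|\xi|\le R+1$. Waves of amplitude at most $R$ are unaffected. Suppose that all $D_i$ coincide and that $\xi\cdot g(\xi)<0$ for $|\xi|\ge R$. For large $b$ the modified $g$ has the same property. The maximum principle for $|U|^2$ then gives $|U|<R$, so the two equations have the same decaying solutions. In other cases the amplitude of the limit must be checked.

**Remark 3.3.** The test cannot simply be omitted. For a scalar equation with $A=-\nabla^2$ and odd $g$, scheme (3.6) preserves oddness in $x_1$. No solitary wave has that symmetry [18].

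### 3.2 Exact local convergence condition

For (3.6), the eigenvalue count proposed in [1] is the exact criterion.

**Theorem 2.** *In the setting of Theorem 1, let $U$ be a solitary wave with $\ker L=\operatorname{span}\{\partial_jU\}$. Let $\lambda-1$ be the supremum of the negative spectrum of $N^{-1}L$, so that $0\le\lambda<1$.*

*If $N^{-1}L$ has exactly one positive eigenvalue, counted with multiplicity, then (3.6), without the test, converges from every $u_0$ near $U$. The limit $U_\infty$ is a translate of $U$, and*
$$\limsup_{n\to\infty}\|U_n-U_\infty\|^{1/n}\le\lambda .$$
*If it has more than one, the linearization of (3.6) has an eigenvalue greater than $1$.*

*Proof.* By the implicit function theorem, the map $S:u_n\mapsto u_{n+1}$ is $C^1$ near $U$. By (2.1), it fixes all translates and dilations of $U$. By (3.1), these form a $C^1$ manifold of dimension $d+1$.

Put $K=I+N^{-1}L$ and $e=N^{-1}AU$. The operator $K$ is self-adjoint in $H$ and nonnegative by (G2). Its essential spectrum lies below $1$ by (G1). Linearizing (3.6) and (3.3) at $u=w=U$, $s=1$ gives
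$$\tilde w=K\tilde u-\tilde s\,e,\qquad(d-2)T(U)\,\tilde s=2(e,\tilde w).$$
Therefore
$$S'(U)=(I-\vartheta\Pi_e)K,\qquad\vartheta=\frac{\|e\|^2}{\|e\|^2+(d-2)T(U)/2}\in(0,1],$$
where $\Pi_e$ is the orthogonal projection onto $e$. The nonzero spectrum of $S'(U)$, including its Jordan structure, is that of the self-adjoint operator
$$\tilde K=K^{1/2}(I-\vartheta\Pi_e)K^{1/2}.$$
We have $0\le\tilde K\le K$, and $K-\tilde K$ has rank at most one. Thus, if $K$ has two eigenvalues above $1$, then $\tilde K$ has at least one.

Suppose that $K$ has exactly one. Then $K$ has $d+1$ eigenvalues above $\lambda$, and by the min–max principle $\tilde K$ has at most $d+1$. The manifold of fixed points already supplies $d+1$ eigenvalues equal to $1$. Hence $S'(U)$ has spectrum in $[0,\lambda]$ on an invariant complement $H_1$ of the tangent space.

Fix $\lambda'\in(\lambda,1)$ and an equivalent norm in which $\|S'(U)|_{H_1}\|<\lambda'$. Write $u=v+b$, with $v$ on the manifold and $b\in H_1$. Then
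$$S(u)=v+S'(U)b+O(\varepsilon\|b\|),$$
where $\varepsilon\to0$ as the neighborhood of $U$ shrinks. So $b$ contracts by the factor $\lambda'$, while $v$ moves by $O(\|b\|)$, and $u_n$ converges to a point of the manifold. Repeating the argument at that point for each $\lambda'>\lambda$ gives the rate for $u_n$. The rate passes to $s_n$, and then to $U_n$ because $x\cdot\nabla U\in H$. ∎

The factor $\lambda$ is the one that exact removal of the unstable eigenfunction would give, although that eigenfunction is never computed.

### 3.3 Examples of application of the method

**Example 3.1.** In (2.3), continue $g$ affinely and in a $C^1$ manner outside $[-1,1]$, and take $c=\mu+2$. By the maximum principle, the solitary waves are unchanged. The map $h$, the resolvent in (3.6) and the test all preserve nonnegativity. Every limit point of nonnegative iterates is therefore the nondegenerate positive wave.

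Consequently, *for all $d\ge2$ and all $0<\mu<3/16$, the method converges geometrically to a translate of the ground state from every nonnegative admissible guess.* This includes the range $\mu>1/6$, where (2.2) is unstable.

**Example 3.2.** Let $A=-\nabla^2$, and let $G$ be any polynomial on $\mathbb R^m$ that satisfies (G1), is positive somewhere, and has $\xi\cdot g(\xi)<0$ for large $|\xi|$. Coupled cubic–quintic and quadratic–cubic systems with defocusing leading terms are of this form, whatever the signs of the lower-order couplings. After the cutoff of Remark 3.2, all waves are regular. The whole sequence thus converges from every admissible guess, with no symmetry, sign or nondegeneracy assumption.

## 4 A globally convergent method for equations with periodic potentials

A potential destroys dilation invariance. For focusing nonlinearities an amplitude factor can be used instead, in any dimension $d\ge1$.

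### 4.1 Derivation of the method

In addition to (G1) and (G2), assume:

- **(F1)** $g(x,\xi)=q(x,\xi)\xi$ for a continuous symmetric matrix $q$ with $-c\le q\le C(1+|\xi|^{p-1})$. For all $\xi$ and $\zeta$,
$$G(x,\zeta)-G(x,\xi)\ge\tfrac12\big(\zeta\cdot q(x,\xi)\zeta-\xi\cdot q(x,\xi)\xi\big).$$
- **(F2)** $\xi\cdot g'\xi>\xi\cdot g$ for $\xi\ne0$. For each $x$, $\xi\cdot g-2G\to\infty$ as $|\xi|\to\infty$.

The inequality in (F1) holds when $G$ is a quadratic form plus a convex function of $(u_1^2,\dots,u_m^2)$.

For $u\ne0$, the function $f(t)=\langle E'(tu),u\rangle/t$ is positive near $t=0$ and strictly decreasing by (F2). We now call $u$ *admissible* if $f$ has a zero $t(u)>0$, and we put
$$J(u)=E(t(u)u)=\max_{t>0}E(tu).$$
The method is
$$\boxed{\;t_n=t(u_n),\qquad U_n=t_nu_n,\qquad u_{n+1}=W_n=PU_n.\;} \tag{4.1}$$
This is the spectral renormalization method [4], in the modified form mentioned in [1], applied to $Nu=h(u)$. Its convergence for general equations is described in [1] as unknown.

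Let $q=q(x,U_n)$ and $K=N^{-1}(c+q)$. Then $K$ is self-adjoint and nonnegative, $W_n=KU_n$, and $(U_n,(I-K)U_n)=0$. Hence
$$\langle W_n,(A-q)W_n\rangle=\big(U_n,(K^2-I)(I-K)U_n\big)=-\big((I-K)U_n,(I+K)(I-K)U_n\big)\le-r_n^2 .$$
By (F1), for every $t>0$,
$$E(tW_n)\le E(U_n)+\tfrac12t^2\langle W_n,(A-q)W_n\rangle\le J_n-\tfrac12t^2r_n^2 .$$
Thus either $W_n=U_n$, or $E(tW_n)\to-\infty$ as $t\to\infty$. In both cases $W_n$ is admissible, and
$$J_{n+1}\le J_n-\tfrac12t_{n+1}^2r_n^2. \tag{4.2}$$

**Theorem 3.** *Assume (G1), (G2), (F1) and (F2), with $d\ge1$. For every admissible $u_0$, the iteration (4.1) with the splitting test has properties (a)–(c) of Theorem 1, the translations being in $\mathbb Z^d$.*

The proof is given in the Appendices together with that of Theorem 1.

### 4.2 Examples of application of the method

We take the two-dimensional lattice models of [1]. Let $I=V_0(\cos^2x_1+\cos^2x_2)$ with $V_0\ge0$, and rescale the period to one. The propagation constants lie in the semi-infinite gap. All the nonlinearities below are analytic, so the whole sequence converges.

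**Example 4.1.** For $\nabla^2u+Iu+u^3=\mu u$, every nonzero guess is admissible. The same holds for the coupled lattice system of [1] with $0\le\sigma\le2$, because its quartic term $u^4/4+\sigma u^2v^2/2+v^4$ is positive and convex in $(u^2,v^2)$.

**Example 4.2.** For $\nabla^2u-\mathcal E_0u/(1+I+u^2)=\mu u$ with $\mathcal E_0>0$, the function $q=g/u$ increases with $u^2$, and $ug-2G$ grows logarithmically. So (F1) and (F2) hold. A guess is admissible exactly when $\int(|\nabla u|^2+\mu u^2)<0$.

## 5 Summary

Our main result is scheme (3.6). For scalar and vector equations in homogeneous media with $d\ge2$, it has a global convergence theory whenever a solitary wave exists (Theorem 1). Its local convergence condition is exact (Theorem 2), and it reaches ground states at which the scheme of [1] is unstable. Our second result is global convergence of (4.1) for periodic potentials with focusing nonlinearities (Theorem 3).

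Unlike the formal construction in [1], these theorems do not cover nonlocal operators. They also do not cover nonlinearities violating (F1)–(F2) when $d=1$ or a potential is present. In general the limit need not have least action. The analysis concerns the equation on $\mathbb R^d$ without spatial discretization, and no numerical experiments are reported.

## Appendix 1: Bounds on the iterates

Conditions (G1) and (G2) give
$$\kappa\|v\|^2\le\min\{E(v),\langle E'(v),v\rangle\}+C\|v\|_{L^{p+1}}^{p+1}. \tag{A1.1}$$
We use Lions' lemma [19]: a bounded sequence in $H$ tends to zero in $L^{p+1}$ if its largest $L^2$ mass in a lattice cube tends to zero.

Call a sequence $v_k$ *almost critical* if $\kappa\le\|v_k\|\le C$ and $r(v_k)\to0$. By (A1.1), $\|v_k\|_{L^{p+1}}$ is then bounded below for large $k$. So are $T(v_k)$ and $\|v_k\|_{L^2}$, by the Gagliardo–Nirenberg inequality, and so is the largest mass in a cube.

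**Lemma 1.** *Let $v_k$ be almost critical. For scheme (3.6), assume also that $d\,\Phi(v_k)-(d-2)T(v_k)\to0$. Then $v_k$ is admissible for large $k$, and $J(v_k)-E(v_k)\to0$. For scheme (4.1), moreover, $|t(v_k)-1|\le Cr(v_k)$.*

*Proof.* For (3.6), we have $w_1=v_k+o(1)$ and $\ell(1)=E(v_k)+o(1)$. Hence $\varphi(1)=2T(v_k)-dE(v_k)+o(1)\to0$. For $s\in[\frac12,2]$, the functions $w_s$ are bounded and $T(w_s)\ge T(w_1)/4\ge\kappa$. By the Cauchy–Schwarz inequality,
$$-\ell''(s)\ge\frac{\langle Aw_s,w_s\rangle^2}{\langle w_s,(c+sA)w_s\rangle}\ge\kappa .$$
So $\varphi'\le-\kappa$ on this interval, and $\varphi$ has a zero tending to $1$. Since $\ell'$ is bounded there, $J(v_k)=\ell(1)+o(1)$.

For (4.1), we have $|f(1)|\le Cr(v_k)$ and
$$f'(t)=-t^{-3}\int(\xi\cdot g'\xi-\xi\cdot g)\big|_{\xi=tv_k}\,dx .$$
We claim that $f'\le-\kappa$ on $[\frac12,2]$ for large $k$. Otherwise the integral tends to zero along a subsequence with $t_k\to t>0$. After lattice translations and a further extraction, $v_k\to v\ne0$ almost everywhere. Fatou's lemma then contradicts (F2). The claim gives the bound on $t(v_k)$, and the rest follows. ∎

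**Lemma 2.** *For both schemes, $J\ge J_*>0$ on admissible functions. After the last restart, $U_n$ is almost critical, $0\le E(U_n)-J_n\to0$, and for large $n$*
$$\kappa r_{n+1}^2\le J_n-J_{n+1}. \tag{A1.2}$$
*For large $n$, the two schemes satisfy, respectively,*
$$|\log(s_{n+1}/s_n)|\le C(r_n+r_{n+1}),\qquad\|U_{n+1}-U_n\|\le Cr_n. \tag{A1.3}$$

Each restart multiplies the level by at most $2/3$, so this Lemma proves part (a) of both theorems.

*Proof for (3.6).* We have $G(\xi)\le-\kappa|\xi|^2+C|\xi|^b$, with $b=2d/(d-2)$ for $d\ge3$ and $b=p+1$ for $d=2$. By (3.7) and the Sobolev and Gagliardo–Nirenberg inequalities, $W=W_n\neq0$ satisfies
$$\tfrac{d-2}dT(W)+\kappa\|W\|_{L^2}^2\le\begin{cases}C\,T(W)^{d/(d-2)},&d\ge3,\\ C\,\|W\|_{L^2}^2\,T(W)^{(p-1)/2},&d=2.\end{cases}$$
Thus $T(W)\ge\kappa$, which gives $J_*$. Inequality (3.8) gives (A1.2) and $r_n\to0$. By (3.7), $T(W_n)$ and $T(U_n)$ are bounded above and below for large $n$. For $d\ge3$, the last display also bounds $W_n$, and hence $U_n$, in $H$.

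For $d=2$, choose $\delta$ so that $\xi\cdot g(\xi)\le-\kappa|\xi|^2$ for $|\xi|\le3\delta$. Test $E'(U_n)$ with $\eta(|U_n|)U_n$, where the cutoff $\eta$ equals $1$ on $[0,2\delta]$ and vanishes beyond $3\delta$. This gives
$$\nu\equiv\int_{|U_n|\le2\delta}|U_n|^2\le C\big(T(U_n)+r_n\|U_n\|\big).$$
Let $\Omega=\{|U_n|>2\delta\}$. Apply the planar inequality $\|z\|_{L^2}\le C\|\nabla z\|_{L^1}$ to $z=\min\{(|U_n|-\delta)_+,\delta\}$. Its gradient is supported on a set of measure at most $\nu/\delta^2$, so $|\Omega|\le C\nu$. The same inequality for $z=(|U_n|-2\delta)_+$ gives $\|z\|_{L^2}^2\le C|\Omega|$. Hence $\|U_n\|_{L^2}^2\le C\nu\le C(1+\|U_n\|)$, and $U_n$ is bounded.

Both $U_n$ and $W_n$ are now almost critical, with $r(W_n)\le Cr_n$. Let $\rho^2=s_{n+1}/s_n$, so that $U_{n+1}=W_n(\rho\,\cdot)$. Comparing $L^2$ norms shows that $\rho$ is bounded above and away from zero. The identity
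$$2(\rho^2-1)T(W_n)=\rho^d\langle E'(U_{n+1}),U_{n+1}\rangle-\langle E'(W_n),W_n\rangle$$
now gives the first bound in (A1.3).

*Proof for (4.1).* By (A1.1), $E\ge\kappa$ on a small sphere, which gives $J_*$. Also $\|U_n\|\ge\kappa$, because $\langle E'(U_n),U_n\rangle=0$.

Boundedness follows by the usual Nehari-manifold argument [20]. Suppose that $\|U_n\|\to\infty$ along a subsequence, and put $z_n=U_n/\|U_n\|$. If $z_n\to0$ in $L^{p+1}$, then $J_n\ge E(Rz_n)\ge\kappa R^2-o(1)$ for every $R$, which is impossible. Otherwise, a subsequence of lattice translates of $z_n$ converges almost everywhere to a nonzero function. Now
$$2J_n=\int\big(U_n\cdot g(x,U_n)-2G(x,U_n)\big)\,dx ,$$
and the integrand is nonnegative by (F1) with $\zeta=0$. By (F2) and Fatou's lemma, $J_n\to\infty$, which is again impossible.

So $U_n$ and $W_n$ are bounded, and $t_{n+1}=\|U_{n+1}\|/\|W_n\|\ge\kappa$. By (4.2), $r_n\to0$. Lemma 1 applied to $W_n$ gives $|t_{n+1}-1|\le Cr_n$, and hence the second bound in (A1.3). It follows that $r_{n+1}\le Cr_n$, so (4.2) implies (A1.2). ∎

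## Appendix 2: A gradient inequality near a regular wave

The next inequality is of Łojasiewicz–Simon type. We follow the reduction of Simon and Chill [21].

**Lemma 3.** *If $U$ is regular, there is $\theta\in(0,\frac12]$ such that*
$$|E(v)-E(U)|^{1-\theta}\le Cr(v)$$
*for all $v$ near $U$ in $H$. If $U$ is nondegenerate, one can take $\theta=\frac12$.*

*Proof.* The operator $E''(U):H\to H^{-1}$ is a compact perturbation of the invertible operator $A-g'(x,0)$. Let $Z$ be its finite-dimensional kernel and $\Pi$ the $L^2$-orthogonal projection onto $Z$. Then $E''(U)+\Pi$ is injective, and hence invertible. So $\Theta(v)=E'(v)+\Pi(v-U)$ is a $C^1$ diffeomorphism near $U$.

For small $\zeta\in Z$, put $\psi(\zeta)=\Theta^{-1}(\zeta)$ and $F=E\circ\psi$. Given $v$, take $\zeta=\Pi(v-U)$. Since $\Theta(v)-\zeta=E'(v)$, we have $\|v-\psi(\zeta)\|\le Cr(v)$. Consequently
$$|\nabla F(\zeta)|\le Cr(v),\qquad|E(v)-F(\zeta)|\le Cr(v)^2. \tag{A2.1}$$

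If $U$ is nondegenerate, the map $v\mapsto\Pi(v-U)$ takes the manifold of waves onto a neighborhood of $0$ in $Z$. Each $\psi(\zeta)$ is then a wave, so $F$ is constant, and (A2.1) gives $\theta=\frac12$.

In the analytic case, let $X=H\cap L^\infty$. The operator $N^{-1}$ maps $L^a$ into $L^b$ whenever $0\le1/a-1/b<2/d$. A finite bootstrap therefore gives $Z\subset X$. It also shows that, for $y\in X$, the solution $v\in H$ of
$$v=y+N^{-1}\big((c+g'(x,U))v-\Pi v\big)$$
belongs to $X$. Thus $N^{-1}\Theta$, which is analytic from a neighborhood of $U$ in $X$ into $X$, has an invertible derivative at $U$. By the analytic inverse function theorem and local uniqueness, $\psi$ is analytic with values in $X$. Hence $F$ is analytic. The finite-dimensional Łojasiewicz inequality $|F(\zeta)-F(0)|^{1-\theta}\le C|\nabla F(\zeta)|$ and (A2.1) complete the proof. ∎

## Appendix 3: Convergence of the iterates

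We treat both schemes together and consider only steps after the last restart.

**Proof of (b).** Take any sequence of test steps $n_k\to\infty$, with centers $y_k$, and put $Y_k=U_{n_k}(\cdot+y_k)$. By Lemma 2 and the choice of $y_k$, a subsequence converges weakly to some $U_*\ne0$. It converges strongly in $L^2_{\rm loc}$ and $L^{p+1}_{\rm loc}$, so $U_*$ is a solitary wave. Testing $E'(Y_k)-E'(U_*)$ with $\chi(x/R)^2(Y_k-U_*)$ shows that the convergence is strong in $H^1_{\rm loc}$.

Choose powers of two $R_k\le n_k$ that tend to infinity so slowly that $\|Y_k-U_*\|_{H^1(|x|<2R_k)}\to0$. Put
$$v_k=\chi(x/R_k)Y_k,\qquad z_k=Y_k-v_k .$$
Then $v_k\to U_*$ in $H$, and the $H^1$ norm of $Y_k$ on the annulus $R_k<|x|<2R_k$ tends to zero. Outside this annulus, one of $v_k,z_k$ equals $Y_k$ and the other vanishes. Hence $T$, $\Phi$ and $E'$ are additive, up to $o(1)$, over the decomposition $Y_k=v_k+z_k$.

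Suppose that $\|z_k\|\ge\kappa$ along a subsequence. Then both $v_k$ and $z_k$ are almost critical. For scheme (3.6), the quantity $d\,\Phi-(d-2)T$ tends to zero on $Y_k$ by (3.7) and on $v_k$ by (2.1), and so also on $z_k$. Lemma 1 therefore gives
$$J(v_k)+J(z_k)=E(Y_k)+o(1)\to J_\infty>0 .$$
For large $k$, one of the two levels is below $\frac23J_\infty\le\frac23J_{n_k}$. The test would then cause a restart, a contradiction. Thus $Y_k\to U_*$ in $H$, and $E(U_*)=J_\infty$. ∎

**Proof of (c).** We adapt the finite-length argument of [22]. Let $U_*=\lim Y_k$ be regular, and put $e_n=J_n-J_\infty\ge0$. Whenever a translate of $U_n$ lies in the neighborhood of Lemma 3, we have $e_n^{1-\theta}\le Cr_n$. If $e_n>0$, concavity and (A1.2) give
$$e_n^\theta-e_{n+1}^\theta\ge\theta e_n^{\theta-1}(e_n-e_{n+1})\ge\kappa\,r_{n+1}^2/r_n .$$
It follows that
$$r_{n+1}\le\tfrac12r_n+C(e_n^\theta-e_{n+1}^\theta). \tag{A3.1}$$
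If $e_n=0$, then $r_{n+1}=0$ and (A3.1) still holds.

Fix a large $k$ and write $j=n_k$. For $n\ge j$ and scheme (3.6), put
$$v_n(x)=u_n\big(\sqrt{s_j}\,(x+y_k)\big),\qquad\sigma_n=s_n/s_j .$$
For scheme (4.1), put $v_n=U_n(\cdot+y_k)$ and $\sigma_n=1$. In both cases $v_j=Y_k$, $\sigma_j=1$, and $v_n(\sqrt{\sigma_n}\,\cdot)$ is a translate of $U_n$.

Dilation is jointly continuous on $H$. So there is $\varepsilon>0$, independent of $k$, such that (A3.1) applies whenever
$$\|v_n-U_*\|+|\log\sigma_n|<\varepsilon. \tag{A3.2}$$
Under (A3.2), the bounds (A1.3) and $\|W_n-U_n\|=r_n$ give
$$\|v_{n+1}-v_n\|+|\log\sigma_{n+1}-\log\sigma_n|\le C(r_n+r_{n+1}). \tag{A3.3}$$

If (A3.2) holds for $j\le n\le l$, summing (A3.1) yields
$$\sum_{n=j}^{l+1}r_n\le2r_j+Ce_j^\theta .$$
The right side tends to zero as $k\to\infty$. For $k$ large, (A3.3) therefore implies (A3.2) at $n=l+1$. By induction, (A3.2) holds for all $n\ge j$, and $\sum r_n<\infty$. Thus $v_n$ converges in $H$ and $\sigma_n$ converges to a positive number. Since $j$ and $y_k$ are fixed, $U_n$ converges in $H$. The limit $U_\infty$ is nonzero and has zero residual.

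Finally, if $U_\infty$ is nondegenerate, apply Lemma 3 there with $\theta=\frac12$. For large $n$,
$$e_{n+1}\le Cr_{n+1}^2\le C(e_n-e_{n+1}).$$
Hence $e_n$ and $r_n$ decay geometrically. By (A3.3), $v_n$ and $\sigma_n$ converge geometrically. So does $U_n$, where for scheme (3.6) we use $x\cdot\nabla U_\infty\in H$. ∎

## References

1. T. I. Lakoba, J. Yang, J. Comput. Phys. 226 (2007) 1668; arXiv:0706.1759.
2. V. I. Petviashvili, Sov. J. Plasma Phys. 2 (1976) 257.
3. D. E. Pelinovsky, Yu. A. Stepanyants, SIAM J. Numer. Anal. 42 (2004) 1110.
4. M. J. Ablowitz, Z. H. Musslimani, Opt. Lett. 30 (2005) 2140.
5. J. Álvarez, A. Durán, arXiv:1311.2546 and arXiv:1310.6850.
6. J. Yang, T. I. Lakoba, Stud. Appl. Math. 118 (2007) 153.
7. D. Olson, S. Shukla, G. Simpson, D. Spirn, J. Sci. Comput. 66 (2016) 296.
8. W. Liu, T. Wang, X. Zhao, arXiv:2602.20820.
9. Z. Chen, W. Liu, Z. Xie, W. Yi, SIAM J. Sci. Comput. 47 (2025) A2098; for systems, see arXiv:2603.20859.
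10. V. Barutello, S. Terracini, NoDEA Nonlinear Differential Equations Appl. 14 (2007) 527.
11. S. Coleman, V. Glaser, A. Martin, Commun. Math. Phys. 58 (1978) 211.
12. H. Berestycki, P.-L. Lions, Arch. Rational Mech. Anal. 82 (1983) 313; H. Berestycki, T. Gallouët, O. Kavian, C. R. Acad. Sci. Paris Sér. I 297 (1983) 307.
13. H. Brezis, E. H. Lieb, Commun. Math. Phys. 96 (1984) 97.
14. L. A. Maia, D. Raom, R. Ruviaro, Y. D. Sobral, arXiv:1905.03324.
15. R. Sato, arXiv:1907.02417.
16. M. Lewin, S. Rota Nodari, Calc. Var. Partial Differential Equations 59 (2020) 197; arXiv:2006.02809.
17. A. Auslender, R. Shefi, M. Teboulle, SIAM J. Optim. 20 (2010) 3232.
18. M. J. Esteban, P.-L. Lions, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982) 1.
19. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984) 223.
20. A. Szulkin, T. Weth, The method of Nehari manifold, in *Handbook of Nonconvex Analysis and Applications*, International Press, 2010.
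21. L. Simon, Ann. of Math. 118 (1983) 525; R. Chill, J. Funct. Anal. 201 (2003) 572.
22. H. Attouch, J. Bolte, Math. Program. 116 (2009) 5.
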